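\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\xs}{x_{\mathrm{s}}}
\newcommand{\wsum}{\sum\nolimits^{*}}
\newcommand{\ebew}{\hfill\rule{1.2ex}{1.2ex}}

\begin{document}
\begin{center}
{\bf\Large A short proof that separable L-embedded Banach spaces
have property (X)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Pfitzner showed that a separable Banach space which is an L-summand in its
bidual has property (X) of Godefroy and Talagrand, and hence is the unique
predual of its dual. This note gives a short proof of property (X) whose only
tool is the Hahn--Banach theorem. The required series is obtained by keeping
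all its finite subsums inside one fixed open ball.
\end{abstract}
\vspace{1cm}

A Banach space $X$ is called the unique predual of its dual if every Banach
space $Y$ with $Y^*$ isometric to $X^*$ is itself isometric to $X$. This fails
for $c_0$. It holds for $L^1$-spaces (Grothendieck \cite{Gro}), for preduals
of von Neumann algebras (Sakai \cite[Cor.\ 1.13.3]{Sakai}) and for $L^1/H^1_0$
(Ando \cite{Ando}).

The spaces in this list are all L-embedded. This means that there is a linear
projection $P$ from $X^{**}$ onto $X$ which, together with
$Q=\mathrm{id}_{X^{**}}-P$, satisfies
\begin{equation}\label{L}
\norm{x^{**}}=\norm{Px^{**}}+\norm{Qx^{**}}
\quad\mbox{for all } x^{**}\in X^{**}.
\end{equation}
Background on L-embedded spaces can be found in \cite[Ch.\ IV]{HWW}, and on
unique preduals in \cite{God}.

Scalars are real or complex, and $\N=\{1,2,\ldots\}$. A series $\sum x_j^*$ in
$X^*$ is weakly unconditionally Cauchy (wuC) if $\sum|x^{**}(x_j^*)|<\infty$
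for every $x^{**}\in X^{**}$. Its partial sums then have a $w^*$-limit in
$X^*$, written $\wsum x_j^*$. If the finite subsums $\sum_{j\in I}x_j^*$ form
a bounded set, then the series is wuC, because a scalar series with bounded
finite subsums converges absolutely.

The following notion and its link with preduals come from \cite{GT}; see also
\cite[Th.\ V.3]{God}.

\begin{definition}[Property (X)]
A Banach space $X$ is said to have property (X) if no
$x^{**}\in X^{**}\setminus X$ satisfies
\begin{equation}\label{X}
x^{**}\Bigl(\wsum x_j^*\Bigr)=\sum x^{**}(x_j^*)
\end{equation}
for all wuC-series $\sum x_j^*$ in $X^*$.
\end{definition}

\begin{theorem}[Godefroy, Talagrand]\label{GT}
If $X$ has property (X), then $X$ is the unique predual of its dual.
\end{theorem}

Whether L-embedded spaces have property (X) was asked in \cite[p.\ 123]{HWW},
and the separable case was settled by Pfitzner \cite{Pf-X}. His proof works in
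the third dual. It uses the Bishop--Phelps theorem and then an induction which
invokes the principle of local reflexivity at every step and maintains
two-sided $c_0$-estimates, with constants controlled by infinite products. A
related construction in \cite{Pf-Ph} does without the Bishop--Phelps theorem
and the lower estimates, but retains the rest.

None of these devices is needed below. From \cite{Pf-X} we keep the plan:
starting from a prescribed sum, one splits off terms which are annihilated by
$Qx^{**}$ and which leave a remainder vanishing on more and more points of a
dense sequence. The change is in the induction hypothesis. We ask only that
the finite subsums stay in an open ball centred at half the prescribed sum.
By the symmetry of this ball, finding the next term amounts to intersecting
finitely many balls, which takes one application of the Hahn--Banach theorem.

\begin{theorem}[Pfitzner]\label{main}
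Every separable L-embedded Banach space has property (X).
\end{theorem}

We begin with the intersection of balls.

\begin{lemma}\label{balls}
Let $X$ be L-embedded and let $F$ be a finite-dimensional subspace of
$X^{**}$. Suppose that $y^*,a_1^*,\ldots,a_m^*\in X^*$ satisfy
$\norm{a_i^*}<1$ and $\norm{y^*-a_i^*}<1$ for all $i$. Then there is
$u^*\in X^*$ such that
\[
\norm{u^*-a_i^*}<1 \ \mbox{ for all } i
\qquad\mbox{and}\qquad
f(u^*)=y^*(Pf) \ \mbox{ for all } f\in F.
\]
\end{lemma}
{\it Proof}:
Let $r<1$ be the largest of the numbers $\norm{a_i^*}$ and
$\norm{y^*-a_i^*}$, and let $N=\bigcap_{f\in F}\ker f\subset X^*$. Since $F$
is finite-dimensional, every functional vanishing on $N$ belongs to $F$, and
every linear form on $F$ is the evaluation at some point of $X^*$. So we can
choose $w^*\in X^*$ with $f(w^*)=y^*(Pf)$ for all $f\in F$.

In $(X^*)^m$ with the maximum norm, let $d$ be the distance from
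$(w^*-a_i^*)_{i\le m}$ to the subspace $\{(v^*,\ldots,v^*):v^*\in N\}$. The
Hahn--Banach theorem gives $\xi_1,\ldots,\xi_m\in X^{**}$ such that
$\sum\norm{\xi_i}\le1$, $\sum\xi_i$ vanishes on $N$, and
$d=\sum\xi_i(w^*-a_i^*)$. Then $\sum\xi_i\in F$, so
$\sum\xi_i(w^*)=\sum y^*(P\xi_i)$. By (\ref{L}),
\[
d=\sum_{i=1}^m\Bigl((y^*-a_i^*)(P\xi_i)-(Q\xi_i)(a_i^*)\Bigr)
\le r\sum_{i=1}^m\bigl(\norm{P\xi_i}+\norm{Q\xi_i}\bigr)\le r<1 .
\]
Hence some $v^*\in N$ satisfies $\norm{w^*-v^*-a_i^*}<1$ for all $i$. Take
$u^*=w^*-v^*$.\ebew\bigskip

\noindent{\it Proof of Theorem \ref{main}}:
Let $(x_k)$ be a dense sequence in $X$ and let $x^{**}\in X^{**}\setminus X$.
Then $\xs=Qx^{**}\neq0$, so there is $x^*\in X^*$ with $\norm{x^*}<1$ and
$\xs(x^*)\neq0$. We choose $x_1^*,x_2^*,\ldots$ in $\ker\xs$ such that, for
every $n\ge0$,
\begin{align}
\Bigl\|x^*-\sum_{j\in I}x_j^*\Bigr\|&<1
   &&\mbox{for all } I\subset\{1,\ldots,n\},\label{A}\\
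\sum_{j=1}^n x_j^*(x_k)&=2x^*(x_k)
   &&\mbox{for } 1\le k\le n.\label{B}
\end{align}
For $n=0$ this says only that $\norm{x^*}<1$. Given $x_1^*,\ldots,x_n^*$, put
\[
y^*=2x^*-\sum_{j=1}^n x_j^*
\qquad\mbox{and}\qquad
a_I^*=x^*-\sum_{j\in I}x_j^* \quad\mbox{for } I\subset\{1,\ldots,n\}.
\]
The point is that
\[
y^*-a_I^*=a^*_{\{1,\ldots,n\}\setminus I}\,,
\]
so (\ref{A}) gives both $\norm{a_I^*}<1$ and $\norm{y^*-a_I^*}<1$. Apply
Lemma \ref{balls} to $y^*$, the $a_I^*$ and
$F=\mathrm{lin}\{\xs,x_1,\ldots,x_{n+1}\}$, and call the resulting functional
$x_{n+1}^*$. The inequalities $\norm{x_{n+1}^*-a_I^*}<1$ are (\ref{A}) for the
new sets $I\cup\{n+1\}$. Moreover $\xs(x_{n+1}^*)=y^*(P\xs)=0$, and
$x_{n+1}^*(x_k)=y^*(x_k)$ for $k\le n+1$, which is (\ref{B}) for $n+1$. The
induction is complete.

By (\ref{A}) all finite subsums of $\sum x_j^*$ have norm less than $2$, so
the series is wuC. By (\ref{B}) its $w^*$-sum agrees with $2x^*$ at every
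$x_k$, hence $\wsum x_j^*=2x^*$. Since $Px^{**}$ lies in $X$, it satisfies
(\ref{X}), and therefore
\[
x^{**}\Bigl(\wsum x_j^*\Bigr)-\sum x^{**}(x_j^*)
=\xs(2x^*)-\sum\xs(x_j^*)=2\xs(x^*)\neq0 .
\]
Thus $x^{**}$ fails (\ref{X}).\ebew\bigskip

If $T:Y\to X$ is an isomorphic embedding, then $T^{**}$ maps
$Y^{**}\setminus Y$ into $X^{**}\setminus X$, and $T^*$ preserves wuC-series
and their $w^*$-sums. So $Y$ inherits property (X) from $X$, and Theorems
\ref{GT} and \ref{main} give, as in \cite{Pf-X}:

\begin{coro}
If $Y$ embeds isomorphically into a separable L-embedded Banach space, then
$Y$ is the unique predual of its dual.
\end{coro}

\noindent Remarks:\\
1. Lemma \ref{balls} is an analogue of the $n$-ball property of M-ideals,
which goes back to Alfsen and Effros \cite{AE}; see also Lima \cite{Lima} and
\cite[Th.\ I.2.2]{HWW}. Dualizing in an $\ell^\infty$-sum is a standard way
of proving such properties. The values prescribed for $u^*$ are those of
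$P^*y^*$, which \cite{Pf-X} transfers to $X^*$ by local reflexivity. The use
of a bound like (\ref{A}) to produce wuC-series has a precedent in the work
of Godefroy, Kalton and Saphar on u-ideals \cite{GKS}.\smallskip\\
2. The induction works for every $x^*$ in the open unit ball. Given
$z^*\in X^*$ and $M>\norm{z^*}$, run it with $x^*=z^*/M$ and multiply the
series by $M/2$. This gives a wuC-series in $\ker\xs$ with $\wsum x_j^*=z^*$
and $\norm{z^*-2\sum_{j\in I}x_j^*}<M$ for all finite $I$. Passing to
$w^*$-limits, $\norm{\wsum\pm x_j^*}\le M$ for all choices of signs. The two
sides of (\ref{X}) differ by exactly $\xs(z^*)$, which recovers
\cite[Rem.\ 1]{Pf-X}. The lower $c_0$-estimate obtained during the proof in
\cite{Pf-X} plays no role in property (X) and is not claimed here; some of
our $x_j^*$ may be zero.\smallskip\\
3. Separability is used only to deduce $\wsum x_j^*=2x^*$ from (\ref{B}). In
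an arbitrary L-embedded space the same proof makes these two functionals
agree on any given separable subspace. By Edgar \cite[Prop.\ 12]{Edg}, the
L-embedded space $\ell^1(\Gamma)$ fails property (X) if $\Gamma$ carries a
probability measure, defined on all subsets, that vanishes on
singletons.\smallskip\\
4. In the proof of Lemma \ref{balls} only the sum of the $\xi_i$ is known to
lie in $F$, while (\ref{L}) is applied to each $\xi_i$. This is where the
decomposition of the whole bidual enters. Additivity of the norm between $X$
and the single element $\xs$ would suffice for one ball, but not for the
theorem, as the example $C([0,1])$ in \cite[Rem.\ 4]{Pf-X} shows.

\end{document}
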